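\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mat}[4]{\begin{bmatrix} #1 & #2 \\ #3 & #4 \end{bmatrix}}

\title{The Least Integer Whose Square Root Has a Given Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_\ell$ be the least positive integer whose square root has a continued
fraction of period exactly $\ell$. The classical constructions bound $d_\ell$
by an exponential function of $\ell$. We prove that $d_\ell$ grows only
polynomially: it is $O(\ell^{4+\varepsilon})$ for even $\ell$ and
$O(\ell^{6+\varepsilon})$ for odd $\ell$. The proof rests on exact formulas for
the period in two families of square roots.
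\end{abstract}

\section{Introduction}

We write
$$[a_0,a_1,a_2,\ldots]=a_0+\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}$$
for a continued fraction, and we put a bar over a block that repeats forever.
If $d$ is a positive integer and not a square, then
$\sqrt d=[a_0,\overline{z,2a_0}\,]$ for some palindrome $z$ of positive
integers; see \cite{HW,Perron}. Let $T(d)$ be the length of the shortest period.
For instance,
\begin{align*}
\sqrt{41}&=[6,\overline{2,2,12}\,], & T(41)&=3,\\
\sqrt{19}&=[4,\overline{2,1,3,1,2,8}\,], & T(19)&=6.
\end{align*}

Every positive integer $\ell$ is a value of $T$. Friesen \cite{Friesen} showed
that it is the value at infinitely many squarefree $d$, and Halter-Koch
\cite{HalterKoch} refined his result. Chowla and Chowla \cite{Chowla} had asked
for the same with $d$ prime. Kawamoto and Tomita \cite{KT} connected the
smallest integers having a given palindrome $z$ with the class number one
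problem.

How far must one go to see a given period? Put
$$d_\ell=\min\{d : T(d)=\ell\}.$$
This is sequence A013646 in \cite{OEIS}. It begins
$$2,\ 3,\ 41,\ 7,\ 13,\ 19,\ 58,\ 31,\ 106,\ 43,\ 61,\ 46,\ \ldots,$$
and the same entry records that $d_{1000000}=98814608764$. The size of $T(d)$ has
been studied by many authors \cite{Hickerson,SSW,Cohn,BGM}. In particular, Cohn's
estimate $T(d)\ll\sqrt d\log d$ gives
\begin{equation}\label{lower}
d_\ell\gg(\ell/\log\ell)^2 ,
\end{equation}
and the numerical data suggest that $d_\ell=\ell^{2+o(1)}$.

Much less is known in the other direction. The usual way to obtain period $\ell$
is to choose the palindrome $z$ first \cite{Perron,Friesen,HalterKoch,TY}. Then
$2a_0$ must satisfy a congruence whose modulus is at least the $\ell$th Fibonacci
number, and the resulting bound for $d_\ell$ is exponential. There are integers
$d$ with very long periods \cite{Cohn}, and there are results on the periods of
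multiples of a quadratic irrational \cite{Cohen,RS,GK}. But these do not produce
a small $d$ for each prescribed period. We know of no earlier subexponential
bound that is valid for all $\ell$.

Here we prove that the growth of $d_\ell$ is polynomial. We show in
Theorem~\ref{main} that, for every $\varepsilon>0$,
$$d_\ell\ll_\varepsilon\ell^{4+\varepsilon}\quad(\ell\text{ even}),\qquad
d_\ell\ll_\varepsilon\ell^{6+\varepsilon}\quad(\ell\text{ odd}).$$
We do not reach the expected exponent $2$.

The plan is to take a square root of period $2$ or $5$ with large partial
quotients, and to multiply it by a prime power $f$. The new period is assembled
from the continued fractions of the numbers $j/f$, so its length has order
$f\log f$. If one partial quotient $a$ of the original number lies between $f$
and $2f$, then this length turns out to be an exactly linear function of $a$. We
choose $f$ so as to come close to $\ell$, and then choose $a$ so as to hit it.

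A \emph{word} is a finite sequence of integers, called its \emph{letters}. We
allow letters that are zero or negative. The length of a word $z$ is $|z|$, and
its reversal is $z^R$. For $z=(a_1,\ldots,a_n)$ put
$$M(z)=\mat{a_1}{1}{1}{0}\cdots\mat{a_n}{1}{1}{0}.$$
This matrix acts by $x\mapsto[a_1,\ldots,a_n,x]$, and its transpose is $M(z^R)$.
Letters that are not positive can be eliminated by two well-known identities:
\begin{align}
M(x,0,y)&=M(x+y),\label{zero}\\
M(x,-n,y)&=-M(x-1,1,n-2,1,y-1).\label{neg}
\end{align}
The first shortens a word by $2$ and the second lengthens it by $2$.

Two real numbers are \emph{equivalent} if they lie in the same orbit of
$\mathrm{GL}_2(\Z)$. We say that a nonempty word $Z$ \emph{belongs to} $d$ if
$M(Z)$ fixes a number equivalent to $\sqrt d$. A cyclic shift of $Z$ replaces
$M(Z)$ by a conjugate, so we may regard $Z$ as a cyclic word. The property is
also preserved by the substitutions \eqref{zero} and \eqref{neg}.

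\begin{lemma}\label{serret}
Suppose that $Z$ belongs to $d$, that all its letters are positive, and that its
largest letter occurs only once. Then $T(d)=|Z|$.
\end{lemma}

\begin{proof}
The fixed points of $M(Z)$ are $[\,\overline Z\,]$ and its algebraic conjugate.
Since $\sqrt d$ is equivalent to $-\sqrt d$, both are equivalent to $\sqrt d$.
Equivalent irrationals have continued fractions with a common tail
\cite[Theorem 175]{HW}, so $Z$ is a period of $\sqrt d$, up to a cyclic shift. It
is a shortest one, because it is not a repetition of a shorter word.
\end{proof}

\section{Multiplication by a prime power}

From now on $p\ge5$ is a prime and $f=p^k$ with $k\ge1$.

For a rational number $\rho\in[0,1)$, let $W(\rho)$ be the unique word of
positive integers that has even length and satisfies $\rho=[0,W(\rho)]$. The word
$W(0)$ is empty, and every other $W(\rho)$ has at least two letters. Here are the
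words with denominator $5$:
\begin{center}
\begin{tabular}{c|cccc}
$\rho$ & $1/5$ & $2/5$ & $3/5$ & $4/5$\\ \hline
$W(\rho)$ & $(4,1)$ & $(2,2)$ & $(1,1,1,1)$ & $(1,4)$
\end{tabular}
\end{center}
For $\rho\ne0,\frac12$, the word $W(\rho)$ begins with $1$ if and only if
$\rho>\frac12$. If $\rho=s/n$ in lowest terms, then
\begin{equation}\label{star}
M(W(s/n))=\mat{n}{s^*}{s}{t},\qquad nt-ss^*=1,\qquad 0\le s^*<n,
\end{equation}
and transposing shows that $W(s^*/n)=W(s/n)^R$. We shall need the sums
$$S(n)=\sum_{0\le j<n}|W(j/n)|,\qquad
S_c(f)=\sum_{\substack{0\le j<f\\ j\equiv c\ (\mathrm{mod}\ p)}}|W(j/f)| ,$$
all of which are even.

\begin{lemma}\label{toggle}
If $0<\gamma<p/2$ and $\gamma^2\equiv-1\pmod p$, then
$S_{-\gamma}(f)=S_\gamma(f)+2$.
\end{lemma}

\begin{proof}
Let $0<j<f$ with $j\equiv\gamma\pmod p$, and write $W(j/f)=(w_1,\ldots,w_m)$.
Then
$$1-j/f=[0,1,w_1-1,w_2,\ldots,w_{m-1},w_m-1,1].$$
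Since $j/f\ne\frac12$, the word $W(j/f)$ is not $(1,1)$, so no two zeros here are
adjacent. By \eqref{zero}, the length of $W(1-j/f)$ is $m+2$, decreased by $2$ if
$w_1=1$, and by $2$ again if $w_m=1$. These two cases occur when $j>f/2$ and when
$j^*>f/2$, respectively.

As $jj^*\equiv-1\pmod f$, the map $j\mapsto j^*$ permutes the $N=f/p$ values of
$j$ under consideration. Exactly $(N-1)/2$ of them exceed $f/2$. Therefore
$S_{-\gamma}(f)-S_\gamma(f)=2N-4\cdot\frac{N-1}2=2$.
\end{proof}

We use a form of the classical procedure for multiplying a continued fraction by
an integer; compare \cite{Perron,Raney}. A \emph{state} is an integer matrix
$$A=\mat{u}{-j}{0}{v},\qquad u,v>0,\quad uv=f,\quad 0\le j<v,\quad\gcd(u,v,j)=1 .$$
We abbreviate it to $(u,v,j)$, and call $|W(j/v)|$ its \emph{weight}. By the
uniqueness of the Hermite normal form, different states lie in different cosets
$\mathrm{GL}_2(\Z)A$.

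\begin{lemma}\label{step}
Let $A=(u,v,j)$ be a state and let $x$ be an integer. Write $ux-j=hv+r$ with
$0\le r<v$. Then there is a state $A'=(u',v',j')$ such that
$$A\,M(x)=M(h,W(r/v))\,A' .$$
Moreover, $u'=\gcd(r,v)$ and $W(j'/v')=W(r/v)^R$.
\end{lemma}

\begin{proof}
Put $g=\gcd(r,v)$, $r=gs$ and $v=gn$. In the notation of \eqref{star},
$$A\,M(x)=M(h)\mat{v}{0}{r}{u}
=M(h)\mat{n}{s^*}{s}{t}\mat{g}{-us^*}{0}{un}.$$
Let $A'$ be the last factor. Its entries are coprime because those of $A$ are, so
it is a state. Finally, $j'/v'=s^*/n$.
\end{proof}

We describe Lemma~\ref{step} as a \emph{step}: in state $A$ we read the letter
$x$, write the \emph{head} $h$ followed by the \emph{tail} $W(r/v)$, and move to
state $A'$. Thus the length of a tail is the weight of the next state. In a
sequence of steps, the head written in state $(u,v,j)$ stands between the tails
$W(j/v)^R$ and $W(r/v)$.

Modulo $p$, a state has rank one. Its kernel is a point of the projective line
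$\mathbb F_p\cup\{\infty\}$, which we call its \emph{class}. The class is
$j\bmod p$ if $u=1$, and it is $\infty$ if $u>1$. By Lemma~\ref{step}, reading
$x$ changes the class by the bijection
\begin{equation}\label{class}
\kappa\mapsto\frac1{\kappa-x}.
\end{equation}
As a state runs over the class $0$, or over the class $\infty$, the fraction
$j/v$ runs once over the multiples of $p/f$ in $[0,1)$. So each of the $p+1$
classes contains $f/p$ states, and the total weight of all states is
$S(f)+S(f/p)$. This proves the following.

\begin{lemma}\label{weights}
There are exactly $f$ states outside a given class $\kappa$. Their total weight
is $S(f)$ if $\kappa\in\{0,\infty\}$, and it is $S(f)+S(f/p)-S_\kappa(f)$
otherwise.
\end{lemma}

\section{Two families}

Let $a$ be an integer with $f<a<2f$. We define a palindrome $z$ and two integers
$m$ and $b$ in either of the following ways.
\begin{itemize}
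\item In the \emph{even family},
$$z=(a),\qquad m=\pm2p,\qquad b=am .$$
\item In the \emph{odd family}, we take an odd integer $\mu$, of either sign,
such that $p$ divides $\lambda:=\mu^2+1$. We put $c=\lambda a+\mu$ and
$$z=(a,c,c,a),\qquad m=\lambda(1-\mu c),\qquad b=am-\lambda\mu .$$
\end{itemize}
In the odd family $2p\mid\lambda$ and $3\le|\mu|<\lambda$. Hence
$c\equiv\mu\pmod p$ and $c\ge\lambda(a-1)\ge2f$. Both $am$ and $-\lambda\mu$ have
the sign of $-\mu$, and so does $b$. In both families we therefore have
\begin{equation}\label{props}
2p\mid b,\qquad p\mid m,\qquad |b|\ge3\max z .
\end{equation}

Since $z$ is a palindrome, we can write
$$M(z)=\mat{q}{q'}{q'}{q''}.$$
In the even family $(q,q',q'')=(a,1,0)$. In the odd family
$$q''=c^2+1,\qquad q'=aq''+c,\qquad q=aq'+ac+1 .$$
The integers $m$ and $b$ were chosen so that
\begin{equation}\label{key}
mq-bq'=q''.
\end{equation}
This is clear in the even family. In the odd family,
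$$mq-bq'=m(ac+1)+\lambda\mu q'=\lambda(ac+a\mu+1)=(c-\mu)(c+\mu)+\lambda=c^2+1 .$$

Now put
$$D=\frac{b^2}4+m,\qquad d=f^2D,\qquad X=q'+\frac{bq}2 .$$
By \eqref{key}, the entries of the traceless part of $M(b,z)$ have the common
factor $q$:
\begin{equation}\label{omega}
M(b,z)=XI+q\,\Omega,\qquad\text{where}\quad
\Omega=\mat{b/2}{m}{1}{-b/2},\quad\Omega^2=DI .
\end{equation}
So the fixed points of $M(b,z)$ are $b/2\pm\sqrt D$. This is the classical link
between palindromes and square roots; see \cite{Perron} or, in matrix form,
\cite[Lemma 2]{BS}. Determinants give $X^2-Dq^2=\pm1$. Since $|X|\ge2$, the
integer $D$ is positive and not a square, and the same holds for $d$.

\begin{proposition}\label{formula}
Suppose that $p\nmid q$. Put $\delta=0$ if $b>0$, and $\delta=1$ if $b<0$.
\begin{itemize}
\item[(a)] In the even family, $T(d)=2S(f)-2f+2+2a-2\delta$.
\item[(b)] In the odd family, $T(d)=5S(f)+S(f/p)-S_c(f)-3f+4+4a-2\delta$.
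\end{itemize}
\end{proposition}

\begin{proof}
We start in the state $A_0=(f,1,0)$ and read the word $(b,z)$ repeatedly. Call
one reading of $(b,z)$ a \emph{round}.

\medskip\noindent\emph{The number of rounds.}
Write $(X+q\sqrt D)^n=X_n+Y_n\sqrt D$ for $n\ge1$. By \eqref{omega}, the lower
left entry of $M(b,z)^n$ is
$$Y_n=\sum_{i\ge0}\binom n{2i+1}X^{n-2i-1}q^{2i+1}D^i .$$
We have $p\mid D$, and hence $p\nmid Xq$. Let $\nu$ be the $p$-adic valuation.
The term with $i=0$ has valuation $\nu(n)$. Each later term has valuation at
least $\nu(n)-\nu(2i+1)+i$, which exceeds $\nu(n)$ because $p\ge5$. So $f\mid Y_n$
if and only if $f\mid n$. (This familiar argument is the usual source of large
solutions of Pell's equation; compare \cite{Lagarias}.)

After we have read a word $y$, the state lies in $\mathrm{GL}_2(\Z)A_0M(y)$. Two
states that are $n$ rounds apart are therefore equal if and only if
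$A_0M(b,z)^nA_0^{-1}$ is an integer matrix. This means that $f\mid Y_n$, that is,
$f\mid n$. So we return to $A_0$ after $f$ rounds, and by then we have met $f$
different states at each position of $(b,z)$.

Let $Z$ be the word written during these $f$ rounds. Then
$A_0M(b,z)^f=M(Z)A_0$. Hence $M(Z)$ fixes $fb/2+\sqrt d$, and $Z$ belongs to $d$.
From now on we regard $Z$ as a cyclic word.

\medskip\noindent\emph{The length of $Z$.}
Modulo $p$ we have $b\equiv0$, and in the odd family $c^2\equiv-1$. By
\eqref{class}, a round that started in the class $0$ would pass through the
classes
$$0\xrightarrow{\,b\,}\infty\xrightarrow{\,a\,}0
\qquad\text{or}\qquad
0\xrightarrow{\,b\,}\infty\xrightarrow{\,a\,}0\xrightarrow{\,c\,}c
\xrightarrow{\,c\,}\infty\xrightarrow{\,a\,}0 ,$$
according to the family. But $A_0$ is not in the class $0$, and the maps
\eqref{class} are bijections. So at each position our states avoid the class
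shown above. By Lemma~\ref{weights}, they are all the states outside that class,
each occurring once. Counting heads and tails, we find that
\begin{equation}\label{raw}
|Z|=\begin{cases}
2f+2S(f) & \text{in the even family};\\
5f+5S(f)+S(f/p)-S_c(f) & \text{in the odd family}.
\end{cases}
\end{equation}

\medskip\noindent\emph{Zero letters.}
We speak of $a$-heads, $b$-heads and $c$-heads, according to the letter being
read. At each occurrence of $a$ in $z$, the states are $(1,f,j)$ for $0\le j<f$.
The head $\lfloor(a-j)/f\rfloor$ equals $1$ if $j\le a-f$, and $0$ otherwise. So
each occurrence of $a$ in $z$ contributes exactly $2f-1-a$ zeros to $Z$. For a
zero head we have $j\ne0$ and $r=a-j\ne0$, so it stands between two nonempty
tails. Also, every $a$-head is next to at least one nonempty tail, since
$f\nmid a$.

The $c$-heads are positive because $c\ge2f$. If $b>0$, then the $b$-heads are
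positive too. In that case we remove the zeros by \eqref{zero} and obtain a word
$Z'$ of positive integers. Its length is \eqref{raw} minus $2(2f-1-a)$ in the
even family, and \eqref{raw} minus $4(2f-1-a)$ in the odd family. These are the
values stated for $\delta=0$.

\medskip\noindent\emph{Negative letters.}
Now let $b<0$. By \eqref{props}, each of the $f$ $b$-heads is at most $-3$. By
the preceding paragraphs its two neighbours are positive, and there are at least
three letters between consecutive $b$-heads. So we can apply \eqref{neg} to all
the $b$-heads at once. This adds $2f$ letters, and it creates a new zero for each
neighbour equal to $1$. We count these neighbours.

The letter $b$ is read in the states outside the class $0$. These are $A_0$ and
the states $(f/v,v,j)$ with $v>1$ and $p\nmid j$. Fix a divisor $v>1$ of $f$.
Then $j$ runs over the reduced residues modulo $v$. So does
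$r\equiv ub-j\pmod v$, because $p\mid b$. The neighbours of the head are the
first letters of $W(j/v)$ and $W(r/v)$, and each of these equals $1$ for exactly
half of the values of $j$. Thus the $f-1$ states other than $A_0$ give $f-1$ new
zeros.

The state $A_0$ is entered from $(1,f,a-f)$ and left for $(1,f,0)$. The tails on
both sides of its head are empty, and the two neighbouring $a$-heads are equal to
$1$. This gives two more new zeros, making $f+1$ in all.

No two zeros are now adjacent. Indeed, two new zeros have at least one letter
between them. An old zero stands between two tails of length at least $2$, so
its neighbours were not changed. We remove all the zeros by \eqref{zero} and
again obtain a word $Z'$ of positive integers. Compared with the case $b>0$, the
length has changed by $2f-2(f+1)=-2$, as stated.

\medskip\noindent\emph{The largest letter.}
The head written in state $A_0$ gives a letter of $Z'$ equal to $f|b|-2\delta$.
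Every other $b$-head gives a letter that is at most $f|b|/p^2$, and the $c$-heads
are at most $fc\le f|b|/3$. None of these letters was next to a zero. Between two
consecutive ones there were at most three zeros, and all letters there were at
most $f$. So the remaining letters of $Z'$ are at most $4f$. Hence the largest
letter of $Z'$ occurs only once, and Lemma~\ref{serret} gives $T(d)=|Z'|$.
\end{proof}

As an illustration, take $f=5$, $a=6$ and $b=60$ in the even family. Then
$d=22750$. With its heads printed in bold, the word $Z$ is
$$\mathbf{300},\mathbf1,4,1,\mathbf{11},4,1,\mathbf0,2,2,\mathbf{11},1,1,1,1,
\mathbf0,1,1,1,1,\mathbf{11},2,2,\mathbf0,1,4,\mathbf{11},1,4,\mathbf1 .$$
Removing the three zeros gives
$$\sqrt{22750}=[150,\overline{1,4,1,11,4,3,2,11,1,1,1,2,1,1,1,11,2,3,4,11,1,4,1,300}\,].$$
We have $S(5)=10$, and the whole even family for $f=5$ is as follows.
\begin{center}
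\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{$b>0$} & \multicolumn{2}{c}{$b<0$}\\
$a$ & $d$ & $T(d)$ & $d$ & $T(d)$\\ \hline
6 & 22750 & 24 & 22250 & 22\\
7 & 30875 & 26 & 30375 & 24\\
8 & 40250 & 28 & 39750 & 26\\
9 & 50875 & 30 & 50375 & 28
\end{tabular}
\end{center}
In the odd family, the choice $f=5$, $a=7$, $\mu=-3$ gives $c=67$, $b=14170$ and
$T(1254981125)=65$.

\section{Growth of $d_\ell$}

It remains to choose the parameters. Let $L(\rho)$ be the number of partial
quotients after the initial $0$ in the shorter continued fraction of a rational
$\rho\in(0,1)$. Porter \cite{Porter}, sharpening a theorem of Heilbronn
\cite{Heilbronn}, proved that there is a constant $C$ such that
\begin{equation}\label{porter}
\frac1{\varphi(n)}\sum_{\substack{0<j<n\\ \gcd(j,n)=1}}L(j/n)
=\frac{12\log2}{\pi^2}\log n+C+O_\varepsilon(n^{-1/6+\varepsilon}).
\end{equation}

Fix $k$, and let $p\to\infty$. For $0<\rho<\frac12$ we have
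$L(1-\rho)=L(\rho)+1$. So $|W(j/f)|$ equals $L(j/f)$ for half of the $j$ prime to
$p$, and it equals $L(j/f)+1$ for the other half. All the lengths involved are
$O(\log f)$, so $S(f/p)$ and $S_c(f)$ are $O(p^{-1}f\log f)=o(f)$, uniformly in
$c$. Now \eqref{porter} gives
\begin{equation}\label{asym}
S(f)=\frac{12\log2}{\pi^2}\,f\log f+\Bigl(C+\frac12\Bigr)f+o(f).
\end{equation}

We use only primes $p\equiv1\pmod4$. Let $\gamma$ be the solution of
$\gamma^2\equiv-1\pmod p$ with $0<\gamma<p/2$. Given a large integer $\ell$, put
\begin{align*}
e&=2, & K(f)&=2S(f)-2f+2 && \text{if $\ell$ is even};\\
e&=4, & K(f)&=5S(f)+S(f/p)-S_\gamma(f)-3f+4 && \text{if $\ell$ is odd}.
\end{align*}
In both cases $K(f)\equiv\ell\pmod2$. By \eqref{asym},
$$K(f)=\alpha f\log f+\beta f+o(f),$$
where the constants $\alpha>0$ and $\beta$ depend only on the parity of $\ell$.

Let $F$ be the large real solution of $\alpha F\log F+(\beta+\frac32e)F=\ell$. By
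the prime number theorem for arithmetic progressions, with its classical error
term, the interval $[x,\,x+x/(\log x)^2]$ contains a prime $p\equiv1\pmod4$ for
every large $x$. Choose such a prime for $x=F^{1/k}$. Then
$f=F+O_k(F/(\log F)^2)$, and hence $f\log f=F\log F+o(F)$. It follows that
$$a_0:=\left\lceil\frac{\ell-K(f)}e\right\rceil=\Bigl(\frac32+o(1)\Bigr)f .$$
So if $\ell$ is large in terms of $k$, then
$$f<a_0<a_0+1<2f\qquad\text{and}\qquad f\le\ell .$$

Suppose first that $\ell$ is even, so that $\ell=K(f)+2a_0$.
Proposition~\ref{formula}(a) says that $T(d)=K(f)+2a-2\delta$ whenever $p\nmid a$.
The right side equals $\ell$ both for $(a,\delta)=(a_0,0)$ and for
$(a,\delta)=(a_0+1,1)$, and in at least one of these cases $p\nmid a$. We obtain
$T(d)=\ell$ with
$$d\le f^2b^2\le16p^2f^4\le16\,\ell^{4+2/k}.$$

Suppose next that $\ell$ is odd. For any $\delta,\delta'\in\{0,1\}$ there is an
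odd integer $\mu$ with $|\mu|<2p$ and $\mu\equiv(-1)^{\delta'}\gamma\pmod p$, which
is negative if $\delta=0$ and positive if $\delta=1$. Use it in the odd family.
Then $\delta$ has the meaning given in Proposition~\ref{formula}. Also
$q\equiv2ac+1\pmod p$, so the condition $p\nmid q$ is equivalent to
\begin{equation}\label{good}
2a\not\equiv(-1)^{\delta'}\gamma\pmod p .
\end{equation}
When it holds, Proposition~\ref{formula}(b) and Lemma~\ref{toggle} give
$$T(d)=K(f)+4a-2\delta-2\delta'.$$
There are two cases, and in each of them two choices of $(a,\delta,\delta')$ make
the right side equal to $\ell$.
\begin{itemize}
\item If $\ell=K(f)+4a_0$, the choices are $(a_0,0,0)$ and $(a_0+1,1,1)$. If both
violated \eqref{good}, we would have $2a_0\equiv\gamma$ and
$2a_0+2\equiv-\gamma$. Then $\gamma\equiv-1$, which contradicts
$\gamma^2\equiv-1\pmod p$.
\item If $\ell=K(f)+4a_0-2$, the choices are $(a_0,1,0)$ and $(a_0,0,1)$. If both
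violated \eqref{good}, we would have $\gamma\equiv-\gamma\pmod p$, which is also
impossible.
\end{itemize}
So we again obtain $T(d)=\ell$. This time $\lambda\ll p^2$, $c\ll p^2f$ and
$|b|\ll p^5f^2$. Therefore
$$d\le f^2b^2\ll p^{10}f^6\le\ell^{6+10/k}.$$

The integer $k$ was arbitrary. For each $k$ only finitely many $\ell$ have been
left out, and these affect only the implied constant. We have thus proved our
main result.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all
$\ell\ge1$,
$$d_\ell\le\begin{cases}
C_\varepsilon\,\ell^{4+\varepsilon} & \text{if $\ell$ is even};\\
C_\varepsilon\,\ell^{6+\varepsilon} & \text{if $\ell$ is odd}.
\end{cases}$$
\end{theorem}

Together with \eqref{lower}, this shows that $\log d_\ell$ has the exact order
$\log\ell$. It also shows that, for large $N$, the periods $T(d)$ with $d\le N$
include every positive integer up to $N^{1/6-\varepsilon}$ and every positive
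even integer up to $N^{1/4-\varepsilon}$.

\section{Additional remarks}

The construction gives many integers of period $\ell$. The proof of
Proposition~\ref{formula} uses only the properties \eqref{props} and \eqref{key}
of the pair $(b,m)$. These are preserved if we replace $(b,m)$ by
$(b+2pqn,\,m+2pq'n)$, where $n$ is an integer with the sign of $b$. So for every
large $\ell$ there is a quadratic polynomial $P\in\Z[n]$, with coefficients
bounded by a fixed power of $\ell$, such that $T(P(n))=\ell$ for all $n\ge0$. In
the classical families with a fixed palindrome, the leading coefficient is
exponentially large.

Two questions remain open.
\begin{enumerate}
\item Is $d_\ell=\ell^{2+o(1)}$? Our exact formulas need a partial quotient of
size at least $f$ before the multiplication by $f$. This forces $d\gg f^4$, while
the period has order $f\log f$. So the present argument cannot give an exponent
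below $4$.
\item Is there a polynomial bound with $d$ squarefree? All our integers are
divisible by $f^2$. A positive answer would give infinitely many real quadratic
fields whose regulator exceeds a fixed power of the discriminant. The lower bounds
that we know of, such as those of Yamamoto \cite{Yamamoto} and Diao \cite{Diao},
do not go beyond a power of its logarithm.
\end{enumerate}

\end{document}
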